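\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eqdef}{\doteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kme}{\mu_{\bbP}}
\newcommand{\ekme}{\widehat{\mu}_{\bbP}}

\title{A Short Proof of the Empirical Bernstein Bound \\ for Kernel Mean Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

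\begin{abstract}
Wolfer and Alquier gave a confidence ball for the mean embedding of a translation invariant kernel, with a radius driven by the empirical variance. Their proof combines Bernstein's inequality in Hilbert space with a second concentration inequality, for the variance. We show that the second inequality is not needed. The features of such a kernel lie on a sphere, and on a sphere the variance is a Lipschitz function of the mean. Whenever the mean is well estimated, so is the variance. The theorem then follows from Bernstein's inequality and one quadratic inequality, with $\log(2/\delta)$ in place of $\log(4/\delta)$. We also prove Bernstein's inequality in a few lines, so that the argument is self-contained.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} kernel mean embedding, maximum mean discrepancy, empirical Bernstein, Wilson interval}

\section{Introduction}
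\label{section:introduction}

Bernstein's inequality bounds the error of a sample mean in terms of the variance, which the statistician rarely knows. The usual remedy is to prove that the sample variance also concentrates, and to take a union bound. For coin tosses this is unnecessary. If $p$ is the bias of the coin and $\widehat p$ is the observed frequency, then
\begin{equation}
\label{eq:coin}
    \abs{p(1-p) - \widehat p(1-\widehat p)} \leq \abs{p - \widehat p}.
\end{equation}
Any event on which $\widehat p$ is accurate is therefore one on which the plug-in variance is accurate, and a bound involving the unknown variance can be inverted by algebra alone. The interval of \citet{wilson1927} is obtained by such an inversion. This note shows that an analogue of \eqref{eq:coin} holds for every translation invariant kernel, and that it gives a short proof of the main theorem of \citet{wolfer2025}.

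\subsection{Notation and Background}

Throughout, $k$ is a bounded continuous positive definite kernel on a separable topological space $\calX$. Its reproducing kernel Hilbert space (RKHS) $\calH_k$ is separable, and we omit the subscript on norms and inner products. We call $k(x,\cdot)$ the feature of $x$. For a bounded real function $f$, we write $\overline f$ for its supremum, $\underline f$ for its infimum, and $\Delta f \eqdef \overline f - \underline f$. The kernel is translation invariant (TI) if $\calX$ is an abelian group and $k(x,x') = \psi(x'-x)$ for some function $\psi$. In that case $k(x,x) = \psi(0) = \overline\psi$.

The mean embedding and the variance of a Borel probability measure $\bbQ$ on $\calX$ are
\begin{equation*}
    \mu_\bbQ \eqdef \bbE_{X\sim\bbQ}\, k(X,\cdot), \qquad
    v(\bbQ) \eqdef \bbE_{X\sim\bbQ} \nrm{k(X,\cdot) - \mu_\bbQ}^2 .
\end{equation*}
Expanding the square shows that for every $c \in \calH_k$,
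\begin{equation}
\label{eq:pythagoras}
    v(\bbQ) = \bbE_{X\sim\bbQ}\nrm{k(X,\cdot) - c}^2 - \nrm{\mu_\bbQ - c}^2 .
\end{equation}
We observe $X_1,\dots,X_n$ iid from $\bbP$, with $n \geq 2$, and we fix $\delta \in (0,1)$. Let $\widehat\bbP_n$ be the empirical measure, and put
\begin{equation*}
    \ekme \eqdef \mu_{\widehat\bbP_n}, \qquad \widetilde v \eqdef v(\widehat\bbP_n), \qquad \widehat v \eqdef \frac{n}{n-1}\,\widetilde v .
\end{equation*}
For a TI kernel, \eqref{eq:pythagoras} with $c=0$ gives
\begin{equation*}
    \widehat v = \overline\psi - \frac{1}{n(n-1)} \sum_{s \neq t} \psi(X_t - X_s),
\end{equation*}
which is the variance proxy of Wolfer and Alquier.

\subsection{Related Work}

The main theorem of \citet[Theorem~3.1]{wolfer2025} states that for a characteristic TI kernel, with probability at least $1-\delta$,
\begin{equation}
\label{eq:target}
    \nrm{\ekme - \kme} \leq \sqrt{2\widehat v\,\frac{\log(4/\delta)}{n}} + \frac{16}{3}\sqrt{\Delta\psi}\,\frac{\log(4/\delta)}{n}.
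\end{equation}
Their proof follows the plan of the scalar results of \citet{audibert2009} and \citet{maurer2009}. It first quotes Bernstein's inequality in Hilbert space \citep{pinelis1985,yurinsky1995}. It then verifies that a multiple of $\widehat v$ is weakly self-bounding, and applies an inequality of \citet{maurer2006}, which rests on the entropy method, to compare $\sqrt{\widehat v}$ with $\sqrt{v(\bbP)}$. A union bound joins the two estimates. We know of no other proof of \eqref{eq:target} in the literature.

Later plug-in bounds, for dependent vectors \citep{mirzaei2025} and for operators \citep{martinez2026}, also prove concentration of a variance estimate separately. \citet{martinez2024} instead construct a supermartingale. Their result holds in smooth Banach spaces and is uniform in time, but it concerns a weighted mean and a sequential variance proxy, so it is a different statement from \eqref{eq:target}.

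The ingredients of our proof are classical. That unit vectors have variance one minus the squared norm of their mean is standard in directional statistics; see \citet{hotz2016} for non-asymptotic confidence sets in that setting. In the kernel literature, \citet[proof of Theorem~7]{muandet2016} control $\nrm{\ekme}^2 - \nrm{\kme}^2$ together with $\nrm{\ekme-\kme}$ in order to analyze a shrinkage parameter. The center of our sphere is the mean value of a positive definite function \citep{godement1948}, which we obtain by the usual least-norm argument. The use of $\cosh$ to prove Bernstein's inequality goes back to \citet{pinelis1985}; see also \citet{pinelis1994}. What we add is the observation that a Wilson-type inversion makes the whole probabilistic analysis of $\widehat v$ unnecessary.

\subsection{Main Contributions}

We replace the self-bounding property, the concentration of $\widehat v$ and the union bound by the deterministic inequality (Lemma~\ref{lemma:lipschitz})
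\begin{equation*}
    \abs{v(\bbP) - v(\bbQ)} \leq 2\sqrt{\Delta\psi}\,\nrm{\mu_\bbP - \mu_\bbQ}.
\end{equation*}
The resulting Theorem~\ref{theorem:main} contains \eqref{eq:target}. It has $\widetilde v \leq \widehat v$ in place of $\widehat v$ and $\log(2/\delta)$ in place of $\log(4/\delta)$, and the kernel need not be characteristic. No concentration result is quoted: the only tail bound we take for granted is Markov's inequality.

\subsection{Outline}

Section~\ref{section:known} states Bernstein's inequality in the form we need. Section~\ref{section:empirical} states the two geometric lemmas and the theorem, and Section~\ref{section:proofs} contains their proofs. Appendix~\ref{section:general}, which the main proof does not use, treats kernels that are not TI.

\section{Convergence Rate with Known Variance}
\label{section:known}

It is convenient to leave the radius in Bernstein's inequality as the root of a quadratic equation, because the variance enters that equation linearly.

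\begin{theorem}[Bernstein's inequality in Hilbert space; \citealp{pinelis1985}]
\label{theorem:bernstein}
Let $Z_1,\dots,Z_n$ be iid centered random vectors in a separable real Hilbert space, with $\nrm{Z_1} \leq b$ and $\bbE\nrm{Z_1}^2 \leq v$, where $b>0$. For $\ell > 0$, let $\eps$ be the positive root of
\begin{equation}
\label{eq:radius}
    \eps^2 = 2\ell\left(v + \frac{b\eps}{3}\right).
\end{equation}
Then $\nrm{\frac1n\sum_{t=1}^n Z_t} \leq \eps$ with probability at least $1 - 2e^{-n\ell}$.
\end{theorem}

To make such a radius explicit we use the fact that, for $A,B \geq 0$,
\begin{equation}
\label{eq:quadratic}
    \eps^2 \leq A + B\eps \quad\Longrightarrow\quad \eps \leq \sqrt A + B .
\end{equation}
Indeed, $\eps > \sqrt A + B$ would give $\eps(\eps - B) > A$.

\section{Convergence Rate with Empirical Variance}
\label{section:empirical}

\subsection{Intuition on the Sphere}

Consider the Gaussian kernel. Every feature has norm one, so that
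\begin{equation*}
    v(\bbP) = 1 - \nrm{\kme}^2, \qquad \widetilde v = 1 - \nrm{\ekme}^2 .
\end{equation*}
Both means lie in the unit ball, hence the two variances differ by at most $2\nrm{\ekme - \kme}$. On the event of Theorem~\ref{theorem:bernstein}, we may therefore replace $v$ by $\widetilde v + 2\eps$ in \eqref{eq:radius}. The extra term has the same form as the term $b\eps/3$ that is already there, so it changes only the constant in front of $1/n$.

\subsection{Translation Invariant Kernels}

The features of any TI kernel lie on the sphere of radius $\sqrt{\overline\psi}$ about the origin. To obtain $\Delta\psi$ in the bound, we may have to move the center.

\begin{lemma}[Features lie on a small sphere]
\label{lemma:sphere}
If $k$ is TI, there exist $c \in \calH_k$ and $0 \leq R \leq \sqrt{\Delta\psi}$ such that $\nrm{k(x,\cdot) - c} = R$ for all $x \in \calX$.
\end{lemma}

\begin{lemma}[The variance is Lipschitz in the mean]
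\label{lemma:lipschitz}
If all features lie on a sphere of radius $R$, then for all probability measures $\bbP$ and $\bbQ$,
\begin{equation*}
    \abs{v(\bbP) - v(\bbQ)} \leq 2R \nrm{\mu_\bbP - \mu_\bbQ}.
\end{equation*}
\end{lemma}

\begin{theorem}[Empirical Bernstein bound for TI kernels]
\label{theorem:main}
Let $k$ be a TI kernel defined by $\psi$, and let $X_1,\dots,X_n$ be iid from $\bbP$. With probability at least $1-\delta$,
\begin{equation*}
    \nrm{\ekme - \kme} \leq \sqrt{2\widetilde v\,\frac{\log(2/\delta)}{n}} + \frac{16}{3}\sqrt{\Delta\psi}\,\frac{\log(2/\delta)}{n}.
\end{equation*}
In particular, \eqref{eq:target} holds with probability at least $1-\delta$.
\end{theorem}

\begin{remark}
\label{remark:center}
When $\underline\psi \leq 0$, Lemma~\ref{lemma:sphere} is immediate with $c = 0$. This covers the Gaussian, Laplace and Mat\'ern kernels on $\R^d$. The last step of the original proof of \eqref{eq:target} bounds $\overline\psi$ by $\Delta\psi$, which is valid exactly in this case. The general form of the lemma lets us also handle kernels such as $\psi(x) = 1 + e^{-\nrm{x}_2^2}$, for which that step does not apply as written.
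\end{remark}

\section{Proofs}
\label{section:proofs}

\subsection{Proof of Theorem~\ref{theorem:bernstein}}

Take vectors $f,z$ of norms $p,q$, and write $\langle f,z\rangle = \rho pq$ with $\abs\rho \leq 1$. Then
\begin{equation*}
    \nrm{f+z}^2 = \tfrac{1+\rho}{2}(p+q)^2 + \tfrac{1-\rho}{2}(p-q)^2 .
\end{equation*}
The function $\cosh\sqrt u = \sum_{j\geq0} u^j/(2j)!$ is convex on $[0,\infty)$, so
\begin{equation}
\label{eq:step}
\begin{split}
    \cosh\nrm{f+z} &\leq \cosh p\cosh q + \rho\sinh p\sinh q \\
    &\leq (e^q - q)\cosh p + \frac{\sinh p}{p}\langle f,z\rangle .
\end{split}
\end{equation}
The first line is the classical comparison between the Euclidean and hyperbolic laws of cosines. The second uses $\rho \sinh p\,(\sinh q - q) \leq \cosh p\,(\sinh q - q)$, and its last term is read as zero when $p=0$.

We may assume $v>0$, since otherwise $Z_t = 0$ almost surely. Put $\lambda \eqdef 2\ell/\eps$, so that \eqref{eq:radius} reads $1 - \lambda b/3 = \lambda^2 v/(2\ell) > 0$. As $j! \geq 2\cdot 3^{j-2}$ for $j \geq 2$,
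\begin{equation*}
    \bbE\left[e^{\lambda\nrm{Z_t}} - \lambda\nrm{Z_t}\right]
    \leq 1 + \frac{\lambda^2 v}{2}\sum_{j\geq0}\left(\frac{\lambda b}{3}\right)^j
    = 1 + \ell \leq e^\ell .
\end{equation*}
Let $S_t \eqdef Z_1 + \dots + Z_t$ and $S_0 \eqdef 0$. Apply \eqref{eq:step} with $f = \lambda S_{t-1}$ and $z = \lambda Z_t$. The last term has mean zero, because $Z_t$ is centered and independent of $S_{t-1}$. Hence $\bbE\cosh\nrm{\lambda S_t} \leq e^\ell\,\bbE\cosh\nrm{\lambda S_{t-1}}$, and by induction $\bbE\cosh\nrm{\lambda S_n} \leq e^{n\ell}$. Markov's inequality now gives
\begin{equation*}
    \Pr\left(\nrm{S_n} > n\eps\right) \leq \frac{e^{n\ell}}{\cosh(2n\ell)} \leq 2e^{-n\ell}. \tag*{\qedsymbol}
\end{equation*}

\subsection{Proof of Lemma~\ref{lemma:sphere}}

Let $C$ be the closed convex hull of the features, and let $c$ be its unique point of least norm. Each translation $k(x,\cdot) \mapsto k(x+a,\cdot)$ preserves inner products and permutes the features. It therefore extends to a unitary map that preserves $C$, and this map fixes $c$ by uniqueness. It follows that $\langle k(x,\cdot), c\rangle$ does not depend on $x$. So $\langle\cdot,c\rangle$ is constant on $C$, with value $\nrm c^2$, and
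\begin{equation*}
    \nrm{k(x,\cdot) - c}^2 = \overline\psi - \nrm c^2 \qquad \text{for all } x \in \calX.
\end{equation*}
Inner products of features are at least $\underline\psi$, hence so are inner products of points of $C$. In particular $\nrm c^2 \geq \underline\psi$. \hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lemma:lipschitz}}

Let $c$ be the center of the sphere, and put $p \eqdef \nrm{\mu_\bbP - c}$ and $q \eqdef \nrm{\mu_\bbQ - c}$. By \eqref{eq:pythagoras}, $v(\bbP) = R^2 - p^2$ and $v(\bbQ) = R^2 - q^2$. In particular $p,q \leq R$, and so
\begin{equation*}
    \abs{v(\bbP) - v(\bbQ)} = (p+q)\abs{p-q} \leq 2R\nrm{\mu_\bbP - \mu_\bbQ}. \tag*{\qedsymbol}
\end{equation*}

\subsection{Proof of Theorem~\ref{theorem:main}}

Take $R$ from Lemma~\ref{lemma:sphere}. If $R=0$, then $\ekme = \kme$, so assume $R>0$. Apply Theorem~\ref{theorem:bernstein} to $Z_t = k(X_t,\cdot) - \kme$, with $b = 2R$, $v = v(\bbP)$ and $\ell = \log(2/\delta)/n$. With probability at least $1-\delta$, we have $\nrm{\ekme - \kme} \leq \eps$. On this event, Lemma~\ref{lemma:lipschitz} with $\bbQ = \widehat\bbP_n$ gives $v \leq \widetilde v + 2R\eps$, and \eqref{eq:radius} yields
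\begin{equation*}
    \eps^2 \leq 2\ell\left(\widetilde v + 2R\eps + \frac{2R\eps}{3}\right) = 2\ell\widetilde v + \frac{16}{3}R\ell\,\eps .
\end{equation*}
By \eqref{eq:quadratic}, $\eps \leq \sqrt{2\ell\widetilde v} + \frac{16}{3}R\ell$, and $R \leq \sqrt{\Delta\psi}$. \hfill\qedsymbol

\appendix

\section{Extension to General Kernels}
\label{section:general}

For a general kernel the features need not lie on a sphere, and we do use a second event. It comes from Theorem~\ref{theorem:bernstein} again, applied to the squared deviations. This is the device of \citet{audibert2009} in the scalar case. Let
\begin{equation*}
    D \eqdef \sup_{x,x' \in \calX}\nrm{k(x,\cdot) - k(x',\cdot)}.
\end{equation*}
Expanding the square gives $D^2 \leq 2\Delta k$.

\begin{theorem}[Empirical Bernstein bound for general kernels]
\label{theorem:general}
Let $X_1,\dots,X_n$ be iid from $\bbP$. With probability at least $1-\delta$,
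\begin{equation*}
    \nrm{\ekme - \kme} \leq \sqrt{2\widetilde v\,\frac{\log(4/\delta)}{n}} + \frac{11}{3}D\,\frac{\log(4/\delta)}{n}.
\end{equation*}
\end{theorem}

\begin{remark}
Since $11\sqrt2 < 16$, the bound \eqref{eq:target} holds for every bounded continuous kernel, with $\Delta k$ in place of $\Delta\psi$. This includes a TI kernel restricted to a subset of a group, with its range measured on that subset only. The corresponding result of \citet[Theorem~A.1]{wolfer2025} has additional terms involving the range of $x \mapsto k(x,x)$, and the authors leave open whether these are needed. Theorem~\ref{theorem:general} shows that they can be deleted with no loss in the other constants. Bounds of a different form without such terms follow from \citet{martinez2024} and \citet{mirzaei2025}.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem:general}}

The case $D=0$ is trivial, so rescale the kernel to have $D=1$. Let $Z_t = k(X_t,\cdot) - \kme$ and $v = v(\bbP)$. Then $\nrm{Z_t} \leq 1$ and $v = \frac12\bbE\nrm{Z_1 - Z_2}^2 \leq \frac12$. The real variables $W_t \eqdef \nrm{Z_t}^2 - v$ are centered, with $\abs{W_t} \leq 1$ and $\bbE W_t^2 \leq \bbE\nrm{Z_t}^4 \leq v$.

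Theorem~\ref{theorem:bernstein} thus applies to both $(Z_t)$ and $(W_t)$, with $b=1$, $\ell = \log(4/\delta)/n$ and the same $\eps$. With probability at least $1-\delta$, we have $\nrm{\ekme - \kme} \leq \eps$ and
\begin{equation*}
    v \leq \frac1n\sum_{t=1}^n\nrm{Z_t}^2 + \eps
    = \widetilde v + \nrm{\ekme - \kme}^2 + \eps
    \leq \widetilde v + \eps^2 + \eps,
\end{equation*}
where the equality is \eqref{eq:pythagoras} with $\bbQ = \widehat\bbP_n$ and $c = \kme$. If $\eps \leq \frac12$, this gives $v \leq \widetilde v + \frac32\eps$. If $\eps > \frac12$, the same inequality holds because $v \leq \frac12$. Substituting in \eqref{eq:radius} gives $\eps^2 \leq 2\ell\widetilde v + \frac{11}{3}\ell\eps$, and \eqref{eq:quadratic} completes the proof. \hfill\qedsymbol

\end{document}
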